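\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Assumption*}{Assumption (H)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{\textbf{A short proof of the optimal Alexandrov estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical Alexandrov estimate bounds the distance between two convex functions with equal boundary values by the power $1/n$ of the total variation of the difference of their Monge-Amp\`ere measures. Jin, Tu and Xiong raised the exponent to $2/n$, up to logarithmic factors, when one of the functions has Monge-Amp\`ere density between two positive constants.

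We give a short proof of their theorem, based on one barrier and a level-set iteration. It uses neither regularity theory nor the linearized equation. It also gives more: the optimal rate holds on every bounded convex domain, with no strict convexity and no upper bound on the density. This removes a logarithmic factor from their global estimate in every dimension.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $u,\varphi\in C(\overline\Omega)$ be convex functions that agree on $\partial\Omega$. Write $\M u$ for the Monge-Amp\`ere measure of $u$ and $\omega_n$ for the volume of the unit ball, and define $a$ by
\[
\omega_na^n=|\M u-\M\varphi|(\Omega).
\]
The classical Alexandrov estimate gives $\|u-\varphi\|_{L^\infty(\Omega)}\le\operatorname{diam}(\Omega)\,a$.

Jin, Tu and Xiong \cite[Theorem 1.1]{JTX} discovered that this is far from optimal for small $a$ when $\varphi$ is non-degenerate. Assuming
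\begin{equation}\label{eq:JTX hyp}
B_1(0)\subset\Omega\subset B_n(0),\qquad 0<\lambda\le\det D^2\varphi\le\Lambda\quad\text{in }\Omega
\end{equation}
in the Alexandrov sense, they proved that, with $C=C(n,\lambda,\Lambda)$,
\begin{equation}\label{eq:JTX global}
\|u-\varphi\|_{L^\infty(\Omega)}\le
\begin{cases}
Ca^2(|\log a|^2+1)&\text{if }n=2,\\
Ca^2(|\log a|+1)&\text{if }n\ge3.
\end{cases}
\end{equation}
When $\varphi$ is also strictly convex and obeys the same density bounds in a convex domain $\widetilde\Omega$ with $\Omega\subset\subset\widetilde\Omega\subset B_{2n}(0)$, they obtained the optimal rate
\begin{equation}\label{eq:JTX optimal}
\|u-\varphi\|_{L^\infty(\Omega)}\le
\begin{cases}
C_\varphi a^2(|\log a|+1)&\text{if }n=2,\\
C_\varphi a^2&\text{if }n\ge3,
\end{cases}
\end{equation}
where $C_\varphi$ depends in addition on the strict convexity of $\varphi$.

\subsection{Main results}

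We prove both estimates at once, in the following stronger form. Here $\log^+=\max\{\log,0\}$.

\begin{Theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $\varphi\in C(\overline\Omega)$ be convex with $\M\varphi=f\,\ud x$ and $f\ge\lambda>0$. Let $a>0$. If $u\in C(\overline\Omega)$ is convex, $u=\varphi$ on $\partial\Omega$, and $|\M u-\M\varphi|(\Omega)\le\omega_na^n$, then
\begin{equation}\label{eq:main}
\|u-\varphi\|_{L^\infty(\Omega)}\le
\begin{cases}
C\lambda^{-\frac12}a^2\Big(1+\log^+\dfrac{\lambda|\Omega|}{a^2}\Big)&\text{if }n=2,\\[2mm]
C\lambda^{-\frac1n}a^2&\text{if }n\ge3,
\end{cases}
\end{equation}
where $C$ depends only on $n$.
\end{Theorem}

\begin{Corollary}\label{cor:JTX}
Under \eqref{eq:JTX hyp} alone, both \eqref{eq:JTX global} and \eqref{eq:JTX optimal} hold, with constants depending only on $n$ and $\lambda$.
\end{Corollary}

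The orders in \eqref{eq:main} cannot be improved, as the radial example of \cite{JTX} shows. On $B_1(0)$, take $\varphi=\frac12|x|^2$ and $u=\frac12-\int_{|x|}^1(r^n+a^n)^{1/n}\,\ud r$ with $0<a\le\frac12$. Then $\M u=\M\varphi+\omega_na^n\delta_0$, and
\[
\varphi(0)-u(0)=\int_0^1\big((r^n+a^n)^{\frac1n}-r\big)\,\ud r\ge(2^{\frac1n}-1)\,a^n\int_a^1r^{1-n}\,\ud r .
\]
The right-hand side has order $a^2|\log a|$ if $n=2$, and order $a^2$ if $n\ge3$.

The paper \cite{JTX} also studies pointwise asymptotics and their stability for $C^{2,\alpha}$ data, which we do not treat. A different estimate, in a negative norm and for two densities that are both bounded away from zero and infinity, was recently proved by Cui, Gu, Le, Wang and Zhou \cite[Theorem 1.8]{CGLWZ}.

\subsection{Ideas of the proof}

The proof in \cite{JTX} first reduces the estimate to an isolated singularity problem and an obstacle problem. These are analyzed on dyadic sections of $\varphi$, by means of Caffarelli's localization theory \cite{Caf}, the Caffarelli--Guti\'errez Harnack inequality \cite{CG}, and a flux argument inspired by Tian and Wang \cite{TiW}. The global bound needs, further, a strong maximum principle and a chain of sections running to the boundary. The chain is the source of the extra logarithm in \eqref{eq:JTX global}.

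We work instead with the level sets of $\varphi-u$. Let $\lambda=1$ and $m=\omega_na^n$. Suppose that $E=\{\varphi-u>t\}$ has $\M\varphi$-measure $R\ge m$. We construct a convex function $\psi$ with
\[
\varphi-CR^{\frac2n}\le\psi\le\varphi\quad\text{in }\Omega,\qquad \M\psi\ge2^n\M\varphi\quad\text{on }E.
\]
The point is that the depth $CR^{2/n}$ does not depend on the shape or position of $E$. Moving $\varphi$ a fraction $\varepsilon=m/R$ of the way towards $\psi$ multiplies its measure on $E$ by at least $1+n\varepsilon$. Since $\M u$ exceeds $\M\varphi$ by a total mass of at most $m$, the function $u+t$ can lie below the new function on at most half of $E$. Thus raising $t$ by $CmR^{2/n-1}$ halves the measure of the level set. Over dyadic values of $R$, these increments form a geometric series if $n\ge3$ and are all equal if $n=2$. The same argument bounds $u-\varphi$.

Several ingredients are borrowed. Enlarging the density on a level set and comparing with a convex combination is the device in Ko{\l}odziej's stability theorem for the complex Monge-Amp\`ere equation \cite{Kol}; see also \cite{DZ,GP}. The iteration is of De Giorgi type. We build $\psi$ by the classical method of Alexandrov and Pogorelov for sums of Dirac masses (see \cite{Fig,Gut}), and the resulting obstacle problem is close to those of optimal partial transport \cite{CM}. What we add is the depth bound for $\psi$, and the observation that with it this scheme reaches the optimal rate.

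\medskip

Section \ref{sec:notation} collects standard facts and reduces Theorem \ref{thm:main} to a one-sided setting. The barrier is built in Section \ref{sec:barrier}, and the iteration is carried out in Section \ref{sec:estimate}.

\section{Notation and Conventions}\label{sec:notation}

The constants $C$, $C_1$ depend only on $n$. We write $|E|$ for Lebesgue measure, so that $\M u(E)=|\partial u(E)|$ for Borel sets $E$. This measure is finite on compact subsets of the domain of $u$.

\subsection{Standard facts}

We use four facts about convex functions. The first three can be found in \cite[Chapter 1]{Gut} or \cite[Chapter 2]{Fig}.

\medskip\noindent
\textbf{(A)} \emph{If $K$ is a bounded convex domain and $q\in C(\overline K)$ is convex and vanishes on $\partial K$, then $|\min q|^n\le C|K|\,\M q(K)$.}

This is the classical Alexandrov estimate, applied after a volume-preserving affine map that makes $\operatorname{diam}(K)^n\le C|K|$ (John's lemma).

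\medskip\noindent
\textbf{(B)} \emph{Let $u,\psi$ be convex in $\Omega$, with $F=\{u<\psi\}\subset\subset\Omega$. If an affine function $\ell\le\psi$ exceeds $u$ at some point, then $\nabla\ell\in\partial u(F)$. In particular, $\M\psi(F)\le\M u(F)$.}

Indeed, $u-\ell\ge0$ outside $F$, so $u-\ell$ attains its negative minimum in $F$.

\medskip\noindent
\textbf{(C)} \emph{A uniformly bounded sequence of convex functions in $\Omega$ has a locally uniformly convergent subsequence. Along it, the Monge-Amp\`ere measures converge to that of the limit when tested against $C_c(\Omega)$.}

\medskip\noindent
\textbf{(D)} \emph{Let $v,\psi$ be convex in $\Omega$, and let $\sigma=g\,\ud x\ge0$. If $\M v\ge\sigma$ and $\M\psi\ge2^n\sigma$, then $\M\big((1-\varepsilon)v+\varepsilon\psi\big)\ge(1+\varepsilon)^n\sigma$ for $0\le\varepsilon\le1$.}

Indeed, a convex function is twice differentiable almost everywhere, and the determinant of its pointwise Hessian is the density of the absolutely continuous part of its Monge-Amp\`ere measure; see \cite[Appendix]{McC} or \cite[Section 2]{TrW}. So (D) follows from the concavity of $\det^{1/n}$ on positive semidefinite matrices.

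\subsection{Reduction to a one-sided estimate}\label{sec:reduction}

Multiplying $u$, $\varphi$ and $a$ by $\lambda^{-1/n}$, we may take $\lambda=1$ in Theorem \ref{thm:main}. Both signs of $u-\varphi$ then fit the following setting.

\begin{Assumption*}
The functions $u,v\in C(\overline\Omega)$ are convex, and $v\le u$ on $\partial\Omega$. There are a number $m>0$ and an absolutely continuous measure $\nu\ge0$ on $\Omega$ such that, for all Borel sets $E\subset\Omega$,
\begin{equation}\label{eq:H}
\nu(E)\le\M v(E),\qquad \M u(E)\le\nu(E)+m,\qquad |E|\le\nu(E)+m .
\end{equation}
\end{Assumption*}

To see this, let $\mu=\M u-\M\varphi$ have Jordan decomposition $\mu_+-\mu_-$, and put
\[
m=\omega_na^n,\qquad \nu=\min\{\M u,\M\varphi\}=\M\varphi-\mu_-=\M u-\mu_+ .
\]
Both $\M u$ and $\M\varphi$ lie between $\nu$ and $\nu+|\mu|$, and $|E|\le\M\varphi(E)$. Also, $\nu$ is absolutely continuous because $\M\varphi$ is. Hence (H) holds for the pair $(u,\varphi)$ and for the pair $(\varphi,u)$.

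From now on we assume (H) and estimate $v-u$ from above. For $R>0$, set
\[
H(R)=R^{\frac1n}\min\{R,|\Omega|\}^{\frac1n}.
\]
Note that $H(R)\le R^{2/n}$, and that $H(\theta R)\le\theta^{2/n}H(R)$ for $\theta\ge1$.

\section{A barrier with prescribed mass}\label{sec:barrier}

Let
\[
v^*(p)=\max_{x\in\overline\Omega}\,\big(p\cdot x-v(x)\big),\qquad p\in\R^n,
\]
be the Legendre transform of $v$. Recall that $v^{**}=v$ in $\Omega$, and that $\partial v^*(p)$ is the set of points of $\overline\Omega$ at which the maximum is attained. For $y\in\Omega$ and $h\ge0$, consider the section
\[
K(y,h)=\{p\in\R^n:\ v^*(p)<p\cdot y-v(y)+h\}.
\]
It consists of the slopes of the affine functions $\ell\le v$ with $\ell(y)>v(y)-h$. It is open and convex, and it is empty if $h=0$. It is also bounded, since $v^*(p)\ge p\cdot y+r|p|-\max v$ when $B_r(y)\subset\Omega$.

The first lemma is the usual lower bound for the volume of a section, applied to $v^*$.

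\begin{Lemma}\label{lem:section}
If $R\ge m$ and $|K(y,h)|\le R$, then $h\le C_1H(R)$.
\end{Lemma}

\begin{proof}
Let $h>0$ and $K=K(y,h)$. The convex function $q(p)=v^*(p)-p\cdot y+v(y)-h$ vanishes on $\partial K$ and equals $-h$ on $\partial v(y)$. By (A),
\[
h^n\le C|K|\,|X|,\qquad\text{where }X=\partial v^*(K)\subset\overline\Omega .
\]
Let $X'$ be the set of points of $X\cap\Omega$ at which $v$ is differentiable. Then $|X'|=|X|$. If $x\in X'$, then $x\in\partial v^*(p)$ for some $p\in K$, and so $\partial v(x)=\{p\}$. Thus $\partial v(X')\subset K$, and \eqref{eq:H} gives
\[
|X|=|X'|\le\M v(X')+m\le|K|+m\le2R .
\]
Since also $|X|\le|\Omega|$, we obtain $h^n\le CR\min\{R,|\Omega|\}$.
\end{proof}

\begin{Lemma}\label{lem:barrier}
Let $R\ge m$, and let $\sigma\ge0$ be a Borel measure on $\Omega$ with $\sigma(\Omega)\le R$. Then there is a convex function $\psi$ in $\Omega$ such that
\[
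v-C_1H(R)\le\psi\le v\qquad\text{and}\qquad\M\psi\ge\sigma .
\]
\end{Lemma}

\begin{proof}
The measure $\sigma$ is a weak limit of finite sums of Dirac masses of total mass at most $R$. By (C), it is therefore enough to treat $\sigma=\sum_{i=1}^Nb_i\delta_{y_i}$, where the points $y_i\in\Omega$ are distinct and $b_i>0$.

For $d\in[0,\infty)^N$, define $L_i(p)=p\cdot y_i-v(y_i)+d_i$ and
\[
P_i(d)=\{p:\ L_i(p)>v^*(p)\text{ and }L_i(p)>L_j(p)\text{ for all }j\ne i\}\subset K(y_i,d_i).
\]
Let $\D$ be the set of all $d$ such that $|P_i(d)|\le b_i$ for every $i$. It contains $0$. It is closed by Fatou's lemma, because the inequalities defining $P_i(d)$ are strict.

If $d\in\D$, then the sets $P_1(d),\dots,P_N(d)$ cover each $K(y_i,d_i)$, apart from finitely many hyperplanes $\{L_j=L_k\}$. Hence $|K(y_i,d_i)|\le\sum_jb_j\le R$, and Lemma \ref{lem:section} yields
\begin{equation}\label{eq:depth}
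d_i\le C_1H(R)\qquad\text{for all }i.
\end{equation}
So $\D$ is compact. Fix $d\in\D$ maximizing $d_1+\dots+d_N$, and put
\[
\Psi=\max\{v^*,L_1,\dots,L_N\}.
\]
Increasing $d_i$ by $s>0$ can only shrink $P_j$ for $j\ne i$. Maximality therefore forces $|P_i(d+se_i)|>b_i$. As $s\downarrow0$, these bounded sets decrease to $\{\Psi=L_i\}$, and thus
\begin{equation}\label{eq:cell}
|\{\Psi=L_i\}|\ge b_i .
\end{equation}

Now let $\psi(x)=\sup_p\big(p\cdot x-\Psi(p)\big)$ for $x\in\Omega$. Since $L_i\le v^*+d_i$, the bound \eqref{eq:depth} gives $v^*\le\Psi\le v^*+C_1H(R)$. Hence $v-C_1H(R)\le\psi\le v$. From $\Psi\ge L_i$ we get $\psi(y_i)\le v(y_i)-d_i$. So, whenever $\Psi(p)=L_i(p)$,
\[
\psi(x)\ge p\cdot x-L_i(p)\ge\psi(y_i)+p\cdot(x-y_i)\qquad\text{for all }x\in\Omega .
\]
That is, $\{\Psi=L_i\}\subset\partial\psi(y_i)$. By \eqref{eq:cell}, $\M\psi(\{y_i\})\ge b_i$ for every $i$.
\end{proof}

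\section{The optimal estimate}\label{sec:estimate}

For $t>0$, let
\[
E_t=\{x\in\Omega:\ v(x)-u(x)>t\}.
\]
Since $v\le u$ on $\partial\Omega$, we have $E_t\subset\subset\Omega$. In particular, $\nu(E_t)\le\M v(E_t)<\infty$.

\begin{Lemma}\label{lem:halving}
Let $t>0$ and $R\ge m$. If $\nu(E_t)\le R$, then
\[
\nu(E_{t+\tau})\le\frac R2,\qquad\text{where }\tau=4C_1\frac mR\,H(R).
\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:barrier} to the measure $2^n\nu|_{E_t}$, with $2^nR$ in place of $R$. As $H(2^nR)\le4H(R)$, we obtain a convex function $\psi$ with
\[
v-4C_1H(R)\le\psi\le v,\qquad\M\psi\ge2^n\nu|_{E_t}.
\]
Let $\varepsilon=m/R\in(0,1]$, and set
\[
v_\varepsilon=(1-\varepsilon)v+\varepsilon\psi,\qquad F=\{x\in\Omega:\ u(x)+t<v_\varepsilon(x)\}.
\]
Then $v-\tau\le v_\varepsilon\le v$, and so $E_{t+\tau}\subset F\subset E_t$. Using (D) with $\sigma=\nu|_{E_t}$, then (B), and then \eqref{eq:H}, we find
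\[
(1+n\varepsilon)\,\nu(F)\le\M v_\varepsilon(F)\le\M u(F)\le\nu(F)+m .
\]
Therefore $\nu(E_{t+\tau})\le\nu(F)\le m/(n\varepsilon)\le R/2$.
\end{proof}

\begin{Proposition}\label{prop:series}
Under Assumption (H),
\[
\sup_\Omega\,(v-u)\le C\sum_{k=0}^\infty2^{-k}H(2^km).
\]
\end{Proposition}

\begin{proof}
Fix $t>0$, and choose $N\ge1$ with $\nu(E_t)\le2^Nm$. Applying Lemma \ref{lem:halving} successively with $R=2^Nm,\,2^{N-1}m,\dots,2m$ gives
\[
\nu(E_s)\le m,\qquad\text{where }s=t+4C_1\sum_{k=1}^N2^{-k}H(2^km).
\]
Suppose $y\in E_s$, and let $h=v(y)-u(y)-s>0$. Each $p\in K(y,h)$ is the slope of an affine function $\ell\le v$ with $\ell(y)>v(y)-h=u(y)+s$. By (B), applied to $u+s$ and $v$, we have $K(y,h)\subset\partial u(E_s)$. Hence
\[
|K(y,h)|\le\M u(E_s)\le\nu(E_s)+m\le2m ,
\]
and Lemma \ref{lem:section} gives $h\le C_1H(2m)\le2C_1H(m)$. Thus $v-u\le s+2C_1H(m)$ throughout $\Omega$. Bounding the finite sum by the full series and letting $t\to0$ finishes the proof.
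\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:reduction}, we may take $\lambda=1$, and then Proposition \ref{prop:series} bounds both $\varphi-u$ and $u-\varphi$, with $m=\omega_na^n$. It remains to sum the series. If $n\ge3$, then
\[
\sum_{k=0}^\infty2^{-k}H(2^km)\le m^{\frac2n}\sum_{k=0}^\infty2^{-k(1-\frac2n)}\le Ca^2 .
\]
If $n=2$, then
\[
\sum_{k=0}^\infty2^{-k}H(2^km)=m\sum_{k=0}^\infty\min\Big\{1,\frac{|\Omega|}{2^km}\Big\}^{\frac12}\le Cm\Big(1+\log^+\frac{|\Omega|}{m}\Big),
\]
because at most $1+\log_2^+(|\Omega|/m)$ terms of the middle sum equal $1$, and the others decay geometrically. Since $m=\pi a^2$, this gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JTX}]
If $\M u=\M\varphi$, then letting $a\to0$ in Theorem \ref{thm:main} gives $u=\varphi$. So let $0<a<\infty$. For $n\ge3$, the estimate \eqref{eq:main} is already \eqref{eq:JTX optimal}. For $n=2$, we have $|\Omega|\le4\pi$, so that $\log^+(\lambda|\Omega|/a^2)\le\log^+(4\pi\lambda)+2|\log a|$, and \eqref{eq:JTX optimal} follows again. In both cases the constant depends only on $n$ and $\lambda$. Finally, \eqref{eq:JTX global} follows because $1\le|\log a|+1\le2(|\log a|^2+1)$.
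\end{proof}

\begin{Remark}
The absolute continuity of $\M\varphi$ was needed only for (D). Le \cite[Theorem 1.9]{Le} has shown that, for a Borel measure $\sigma$ and convex functions with $\M u_i\ge f_i\sigma$, where $0\le f_i\in L^1_{\mathrm{loc}}(\sigma)$, one has $\M(u_1+u_2)\ge(f_1^{1/n}+f_2^{1/n})^n\sigma$. With this in place of (D), the same proof gives Theorem \ref{thm:main} under the sole condition $\M\varphi\ge\lambda\,\ud x$.
\end{Remark}

\end{document}
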